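# Higher-spin quantum Schur–Weyl duality at roots of unity, and the Flores–Peltola generation conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flores and Peltola proved a Schur–Weyl duality between $U_q(\mathfrak{sl}_2)$ and the valenced Temperley–Lieb algebra, and showed that this algebra is generated by nearest-neighbour operators. Both results assume that the total weight of the spin chain is less than the order of $q^2$. We determine what happens for chains of arbitrary length. In particular, we disprove their conjecture that nearest-neighbour generation always holds, and we classify all counterexamples.

## 1. Introduction

Let $q\in\mathbb C^\times$ be such that $q^2$ has finite order $p\ge2$. Put $[m]=(q^m-q^{-m})/(q-q^{-1})$ and $\delta=[2]$. Let $U_q$ be quantum $\mathfrak{sl}_2$ with generators $E,F,K^{\pm1}$, and let $\mathbf U$ be Lusztig's divided-power form. For $s<p$, let $V_s$ be the simple type-one module of dimension $s+1$.

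Fix a *chain* $\varsigma=(s_1,\dots,s_d)$ with $1\le s_i\le p-1$, and put
$$n=s_1+\dots+s_d,\qquad V=V_{s_1}\otimes\dots\otimes V_{s_d}.$$
Write $\rho$ for the action of $U_q$ or $\mathbf U$ on $V$. Let $P=P_{s_1}\otimes\dots\otimes P_{s_d}$ be the product of Jones–Wenzl projectors. The *valenced Temperley–Lieb algebra* and its nearest-neighbour elements are
$$A=P\,\mathsf{TL}_n(-\delta)\,P,\qquad U_i=P\,e_{s_1+\dots+s_i}\,P\quad(1\le i<d).$$
Let $B\subseteq A$ be the subalgebra generated by the $U_i$. All subalgebras are unital.

### Previous results

* For $n<p$, Flores and Peltola proved that $A$ and $\rho(U_q)$ are each other's commutants [FP1, Theorem 1.4], and that $B=A$ ([FP1, Proposition 1.3], [FP2, Theorem 1.1]). They also cover all $q$ that are not roots of unity.
* They conjectured that $B=A$ for every chain [FP2, Conjecture 1.2]. Beyond $n<p$, the known cases listed there are $d=2$ and $\varsigma=(1,\dots,1,s)$, the latter from [MRR, Appendix C].
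* For $\varsigma=(1,\dots,1)$, the algebras $A$ and $\rho(\mathbf U)$ are each other's commutants for all $n$ [Ma, DPS]. The commutant of $U_q$ on this chain is described in [GST, Mo].
* Cutting by $P$ gives $A=\operatorname{End}_{\mathbf U}V$ for every chain; see [ALZ] for equal spins. The cell modules of $A$ and the tilting fusion rules are studied in [Sp, STWZ].
* For equal spins and generic $q$, the braid group generates $A$ [LZ]. Andersen, Lehrer and Zhang leave the specialised statement open for $s>2$ [ALZ, §1.2].

### New results

**Theorem 1 (duality).** For every chain:

1. $\rho(\mathbf U)=\operatorname{End}_AV$. Thus $A$ and $\rho(\mathbf U)$ are each other's commutants, with no bound on $n$.
2. $A=\operatorname{End}_{U_q}V$ if and only if $n\le2p-2$.
3. $\rho(U_q)=\operatorname{End}_AV$ if and only if $n\le p-1$.

Put
$$k=p-2,\qquad h=k/2.$$
For odd $p$, no integer equals $h$. The *core* of $\varsigma$ is what remains after deleting the initial and final runs of entries equal to $k$. Call $\varsigma$ *exceptional* if no entry equals $p-1$ and one of the following holds:

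* **(E1)** the core contains an entry $k$;
* **(E2)** the core is $(h,a,h)$ with $a$ even;
* **(E3)** the core is $(h,\dots,h)$, has length at least $3$, and $h\ge2$.

**Theorem 2 (generation).** $B=A$ if and only if $\varsigma$ is not exceptional.

So the conjecture holds for $p\le3$ and fails for every $p\ge4$. It already fails for $(1,p-2,1)$, where $n=p$. The following replacement has no exceptions. For an interval $I$ of sites, let $x_I\in A$ be the identity diagram with one loop encircling the cables in $I$. Up to normalisation, this is the Casimir operator of those factors.

**Theorem 3.** For every chain, the elements $x_I$ generate $A$.

**Corollary 4.** Let $\varsigma=(s,\dots,s)$ and $\lambda_j=(-1)^jq^{j(j+1)}$. Suppose that $\lambda_i\ne\lambda_j$ whenever $0\le i<j\le s$ and $i+j\ne p-1$. Then the braid group generates $\operatorname{End}_{\mathbf U}(V_s^{\otimes d})$, except exactly when $s=h\ge2$ and $d\ge3$. If $p$ is prime, it generates for all $s<p$ and all $d$.

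Theorem 2 is the main result and occupies §§2–6. Corollary 4 is proved in §7. Theorem 1 is a shorter deduction from tilting theory, given in §8.

## 2. Loop operators

We use the ribbon Temperley–Lieb category, with crossing $q^{1/2}\,\mathrm{id}+q^{-1/2}e$ and with $V_s$ drawn as a cable carrying $P_s$ [KL]. For an interval $I$, put $V_I=\bigotimes_{i\in I}V_{s_i}$ and $A_I=\operatorname{End}(V_I)\subseteq A$.

Encircling by a loop is a natural endomorphism, so $x_I$ is central in $A_I$. On $V_r$ the loop acts by $c_r=-(q^{r+1}+q^{-r-1})$. For $1\le a,b\le p-1$,
$$c_a=0\iff a=h,\qquad c_a^2=\delta^2\iff a=k,\qquad c_a^2=c_b^2\iff a=b\text{ or }a+b=k.\tag{1}$$
Also $c_{k-r}=q^pc_r$, and $q^p=-1$ when $p$ is even.

An identity involving only projectors of size less than $p$, with coefficients regular at $q$, may be proved for indeterminate $q$ and then specialised.

**Lemma 2.1.** Let $x$ be the loop and $U$ the nearest-neighbour element on $V_a\otimes V_b$. Then
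$$x=c_{a+b}-(q-q^{-1})^2[a][b]\,U,\qquad \prod_{j=0}^{\min(a,b)}(x-c_{a+b-2j})=0,$$
and $\operatorname{End}(V_a\otimes V_b)=\mathbb C[U]=\mathbb C[x]$.

*Proof.* For the two identities, take $q$ indeterminate. The second is then the Clebsch–Gordan rule.

For the first, resolve the crossings of $x$. At most two strands cross the vertical line between the cables, so $x$ is a combination of $1$ and $U$. The element $U$ acts by $0$ on $V_{a+b}$. By the theta formula [KL], it acts by $-[a+b]/([a][b])$ on $V_{a+b-2}$. Since $c_{a+b-2}-c_{a+b}=(q-q^{-1})^2[a+b]$, the identity follows.

The equality $\operatorname{End}(V_a\otimes V_b)=\mathbb C[U]$ for $a,b<p$ is the case $d=2$ proved in [FP2]. ∎

If $p=2$, then $A$ is the ordinary Temperley–Lieb algebra, and Theorems 2 and 3 follow from Lemma 2.1. **Until the end of §6, assume $p\ge3$, so that $\delta\ne0$.**

Let $\mathcal S$ be the Kauffman bracket skein algebra of the disc with $d$ holes. It is spanned by products of simple closed curves. Inserting the cable $V_{s_i}$ into the $i$-th hole defines an algebra map $\Phi:\mathcal S\to A$.

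For a triple $(X,Y,Z)$ of consecutive intervals, use the following names:

* $u,v,w$ are the loops around $X,Y,Z$;
* $x,y,z$ are the loops around $X\cup Y$, $Y\cup Z$, $X\cup Y\cup Z$;
* $t,t'$ are the two loops around $X\cup Z$, passing on either side of $Y$.

These curves lie in a four-holed sphere with boundary curves $u,v,w,z$, and the boundary curves commute with all the curves listed. Resolving two crossings gives, for a suitable labelling of $t,t'$,
$$xy=qt+q^{-1}t'+uw+vz,\qquad yx=q^{-1}t+qt'+uw+vz.\tag{2}$$
Put $\langle f,g\rangle=(qfg-q^{-1}gf)/(q-q^{-1})$, which equals $fg$ when $f$ and $g$ commute. Formula (2) and its analogues for $(y,t)$ and $(t,x)$ give the Askey–Wilson relations
$$\langle x,y\rangle=\delta t+uw+vz,\quad \langle y,t\rangle=\delta x+uv+wz,\quad \langle t,x\rangle=\delta y+vw+uz.\tag{3}$$
They also hold with $(t',q^{-1})$ in place of $(t,q)$. We also use the cubic relation of Bullock and Przytycki [BP, §3]:
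$$\begin{aligned}q\,xyt={}&q^2x^2+q^{-2}y^2+q^2t^2+q(uv+wz)x+q^{-1}(vw+uz)y\\&+q(uw+vz)t+uvwz+u^2+v^2+w^2+z^2-\delta^2.\end{aligned}\tag{4}$$
Eliminating $t$ from (3) gives
$$z(vx+\delta u)=\langle\langle x,y\rangle,x\rangle-uwx-\delta^2y-\delta vw,\tag{5}$$
$$z(vy+\delta w)=\langle y,\langle x,y\rangle\rangle-uwy-\delta^2x-\delta uv.\tag{6}$$

## 3. Proof of Theorem 3

**Step 1: $\Phi$ is surjective.** Let $\beta$ be the braiding of $V\otimes V$. For $f\in A$, close up the second copy of $V$ in $(1\otimes f)\beta$. The result is $\theta f$, where $\theta$ is the curl on $V$. Since $\theta$ is invertible, every element of $A$ arises in this way.

The diagram of $\beta$ is a $d\times d$ grid of crossings $(i,j)$, where cable $i$ of the first copy crosses cable $j$ of the second. By Lemma 2.1, the crossing $(i,i)$ is a polynomial in the loop around $V_{s_i}\otimes V_{s_i}$. Replace every diagonal crossing by this polynomial. In each resulting term, each such crossing has become two parallel cables encircled by loops.

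Follow the cable entering at bottom position $i$. It passes through $(i,1),\dots,(i,i-1)$, turns at $(i,i)$, passes through $(i-1,i),\dots,(1,i)$, and leaves at top position $i$. Each off-diagonal crossing is visited by exactly one of these $d$ cables. They therefore have no crossings with themselves or each other, and can be straightened.

The rest of the diagram, including $f$, is closed. After expanding $f$ and the projectors on this part, it is a combination of framed links in the complement of $d$ vertical cables. Hence $\theta f\in\Phi(\mathcal S)$.

**Step 2: the interval curves generate $\mathcal S$.** This fact underlies [CL]; we give a proof valid at our $q$. Let $\mathcal S'$ be the subalgebra they generate, and let $\sigma_j$ be the half-twist exchanging holes $j$ and $j+1$.

The automorphisms $\sigma_j^{\pm1}$ send interval curves to interval curves, except for the intervals $[i,j]$ with $i<j$ and $[j+1,l]$ with $l>j+1$. In these cases the images are the curves $t,t'$ of the triple $([i,j-1],j,j+1)$ or $(j,j+1,[j+2,l])$. They lie in $\mathcal S'$ by (2), since $q^2\ne q^{-2}$.

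Thus $\mathcal S'$ is stable under the braid group. Every non-contractible simple closed curve is a braid image of an interval curve, so $\mathcal S'=\mathcal S$. ∎

## 4. Adding one site

In this section $d\ge3$, and
$$R_0=\text{the subalgebra generated by }A_{[1,d-1]}\text{ and }A_{[d-1,d]}.$$
We look for conditions under which $R_0=A$, using two symmetries.

* *Reflection.* Reversing the chain gives an isomorphic algebra with the corresponding interval subalgebras. So each result also holds at the left end.
* *Reordering.* Conjugation by the braiding of sites $j,j+1$ identifies $A$ with the algebra of the chain in which $s_j,s_{j+1}$ are exchanged. It carries $A_I$ to $A_I$ whenever $I$ contains both or neither of $j,j+1$. In particular, we may permute $s_1,\dots,s_{d-2}$ when proving $R_0=A$.

**Lemma 4.1.** Let $R\subseteq A$ be a subalgebra not containing $z=x_{[1,d]}$. There is a nonzero $R[z]$-module $W$ annihilated by every $r\in R$ with $rz\in R$.

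Suppose further that $(X,Y,Z)$ partitions $[1,d]$, that $Y$ is a single site with entry different from $k$, and that $u,w,x,y\in R$. Then, as operators on $W$:

* (a) $vx+\delta u=0=vy+\delta w$;
* (b) if $x=0$ or $y=0$, then $u=w=x=y=0$;
* (c) if $w=0$, then $u=0$.

*Proof.* Since $z$ is central, $\mathfrak c=\{r\in R:rz\in R\}$ is a proper two-sided ideal of $R$. Take a simple $R/\mathfrak c$-module. It is an $R$-composition factor of $R[z]$, hence of some simple $R[z]$-module $W$. By Schur's lemma $z$ is a scalar on $W$, so $W$ is already simple over $R$. Thus $\mathfrak cW=0$.

Part (a) follows from (5) and (6). For (b), suppose $y=0$. Then (a) gives $w=0$, and (6) gives $\delta x+vu=0$. Together with $vx+\delta u=0$ and $v^2\ne\delta^2$, this gives $x=u=0$. The case $x=0$ uses (5) in the same way. For (c), if $v=0$ use (a). If $v\ne0$, then (a) gives $y=0$, and (b) applies. ∎

Call an ordered pair $(a,b)$ *safe* if one of the following holds:

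* **(S1)** $a\ne k$ and $b\ne h$;
* **(S2)** $a=b\ne h$;
* **(S3)** $b=h$, $a$ is odd, and $a\ne h$;
* **(S4)** $a=k$ and $b=p-1$.

**Lemma 4.2.** If $(a,b)=(s_{d-1},s_d)$ is safe, then $R_0=A$.

*Proof.* It suffices to prove that $z=x_{[1,d]}\in R_0$. Applying this to the subchains $[i,d]$ then gives all the remaining interval loops, and Theorem 3 applies. Use the triple $([1,d-2],d-1,d)$, so that $v=c_a$, $w=c_b$ and $u,x,y\in R_0$.

*(S2).* The braiding of the last two sites lies in $A_{[d-1,d]}$, and $t$ is the conjugate of $x$ by this braiding or its inverse. So $t\in R_0$, and (3) gives $vz\in R_0$. Here $v\ne0$.

*(S3).* Here $w=0\ne v$, so (6) gives $yz\in R_0$. The eigenvalues of $y$ are among the $c_r$ with $r\equiv a+h\pmod2$. Now $c_r=0$ requires $r\equiv h\pmod p$, which is impossible because $p$ is even and $a$ is odd. So $y$ is invertible in $R_0$.

*(S4).* Here $vy+\delta w=-q^p\delta(y+2)$. The eigenvalues of $y$ are among the $c_r$ with $r+1\in\{2,4,\dots,2p-2\}$. None equals $-2$, so (6) gives $z\in R_0$.

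*(S1).* We may assume $a\ne b$. Suppose $z\notin R_0$, and take $W$ from Lemma 4.1. As $w\ne0$, part (a) forces $v\ne0$. Hence on $W$,
$$x=-\delta u/v,\qquad y=-\delta w/v.$$
Substituting in (5) and (6) gives
$$w(\delta^2-v^2)(u^2-v^2)=0=u(\delta^2-v^2)(w^2-v^2).$$
So $u^2=v^2$ on $W$. Thus $u$ is invertible on $W$, and $w^2=v^2$. By (1), $a+b=k$. Therefore $w=q^pv$, and $y=-q^p\delta=c_{a+b}$ on $W$. Lemma 2.1 shows that $U_{d-1}$ annihilates $W$.

Let $\pi=P_{a+b}\in A_{[d-1,d]}$, and write $\pi=g(U_{d-1})$ with $g$ a polynomial. Since $U_{d-1}\pi=0$ and $\pi^2=\pi\ne0$, we have $g(0)=1$. So $\pi$ acts as the identity on $W$. We obtain a contradiction by showing that $\pi z\in R_0$.

Take $q$ indeterminate, and put $c=c_{a+b}$. We have $\pi y=y\pi=c\pi$, and $\pi$ commutes with $u$ and $z$. Multiplying (6) by $\pi$ on both sides gives
$$(vc+\delta w)\,\pi z=(c^2-\delta^2)\,\pi x\pi-(wc+\delta v)\,\pi u.$$
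With $\gamma=(q-q^{-1})^2[a+b+2]$, the three coefficients in parentheses are $\gamma[a]$, $\gamma[a+b]$ and $\gamma[b]$. Cancelling $\gamma$ before specialising, we get
$$[a]\,\pi z=[a+b]\,\pi x\pi-[b]\,\pi u.$$
This identity specialises because $a+b<p$. As $[a]\ne0$, it gives $\pi z\in R_0$. ∎

**Lemma 4.3.** If $s_i=p-1$ for some $i<d$, then $R_0=A$.

*Proof.* Every pair $(a,p-1)$ is safe, by (S1) or (S4). Every pair $(p-1,b)$ is safe, by (S1) or (S3). This settles the case $i=d-1$.

Otherwise, reorder so that $s_{d-2}=p-1$. The reflected form of Lemma 4.2, applied to the last three sites, gives $A_{[d-2,d]}\subseteq R_0$. Now exchange sites $d-2$ and $d-1$. The image of $R_0$ contains $A_{[1,d-1]}$ and $A_{[d-2,d]}$, and the new last pair $(p-1,s_d)$ is safe. Apply Lemma 4.2. ∎

The next two lemmas deal with adding an entry $h$.

**Lemma 4.4.** Let $d\ge4$, $s_d=h$, and $s_{d-2},s_{d-1}\ne k$. Then $A_{[1,d-1]}$ and $A_{[d-2,d]}$ generate $A$.

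*Proof.* Let $R$ be the algebra they generate. As before, it suffices to show that $x_{[1,d]}\in R$. Suppose not, and take $W$ from Lemma 4.1.

Part (c), for the triple $([1,d-2],d-1,d)$, gives $x_{[1,d-2]}=0$ on $W$. Part (b), for the triple $([1,d-3],d-2,[d-1,d])$, then gives $x_{[d-1,d]}=x_{[d-2,d]}=0$ on $W$.

Now consider the triple $(d-2,d-1,d)$, all of whose loops lie in $R$. In its notation, $w=y=z=0$ on $W$, while $u=c_{s_{d-2}}$ and $v=c_{s_{d-1}}$. Relations (3) give $t=0$ and $x=-uv/\delta$. Relation (4) becomes
$$0=q^2x^2+quvx+u^2+v^2-\delta^2=-\delta^{-2}(\delta^2-u^2)(\delta^2-v^2).$$
This contradicts (1). ∎

**Lemma 4.5.** If $\varsigma=(h,h,a,h)$ with $a\notin\{h,k\}$, then $R_0=A$.

*Proof.* By Theorem 3, we need only show that $x_{[1,4]}$ and $x_{[2,4]}$ lie in $R_0$.

Suppose $x_{[1,4]}\notin R_0$, and take $W$ from Lemma 4.1. For the triple $([1,2],3,4)$ we have $w=0\ne v$. Parts (a) and (b) give $x_{[1,2]}=x_{[1,3]}=0$ on $W$. In the notation of the triple $(1,2,3)$, we then have $u=v=x=z=0$ on $W$. Relations (3) give $t=y=0$, and (4) gives $c_a^2=\delta^2$, contradicting (1). So $x_{[1,4]}\in R_0$.

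Let $t_{24}$ and $t_{124}$ be the loops around sites $\{2,4\}$ and $\{1,2,4\}$ that pass in front of site $3$. Let $t_{13}\in A_{[1,3]}$ be the loop around $\{1,3\}$ that passes behind site $2$. The first relation in (3), for the triples $([1,2],3,4)$ and $(2,3,4)$, gives
$$t_{124}\in R_0,\qquad \delta t_{24}+c_ax_{[2,4]}\in R_0.\tag{7}$$

Move hole $2$ past hole $3$, passing in front of it, so that the order becomes $1,3,2,4$. The triple $(1,3,\{2,4\})$ then has
$$u=0,\quad v=c_a,\quad w=t_{24},\quad x=t_{13},\quad y=x_{[2,4]},$$
and one of its curves $t,t'$ is $t_{124}$. The third relation in (3) gives $\delta x_{[2,4]}+c_at_{24}\in R_0$. Combining this with (7), we get $(\delta^2-c_a^2)x_{[2,4]}\in R_0$, and the scalar is nonzero. ∎

## 5. Non-exceptional chains

Assume that $\varsigma$ is not exceptional. Call an interval $I$ *good* if $A_I\subseteq B$. Intervals of length at most two are good by Lemma 2.1. We show that $[1,d]$ is good by applying §4 to subchains.

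If some $s_i=p-1$, start from a good interval containing $i$ and add sites one at a time, using Lemma 4.3 and its reflection.

Now suppose that all $s_i\le k$. Since (E1) fails, the core $C$ has no entry $k$. We claim that $C$ is good, and may assume $|C|\ge3$. If all its entries are $h$, then $h=1$ because (E3) fails. In that case $A_C$ is an ordinary Temperley–Lieb algebra, and $C$ is good. So assume that $C$ has an entry different from $h$.

*Case $|C|=3$.* If an end entry differs from $h$, use (S1) at that end. Otherwise the core is $(h,a,h)$ with $a\ne h$. Then $a$ is odd because (E2) fails, and (S3) applies.

*Case $|C|\ge4$.* An entry different from $h$ is at an end of some subinterval of $C$ of length three. That subinterval is good by (S1). We enlarge it one site at a time. After reflecting and renumbering, suppose that $[1,m-1]$ is good and contains an entry different from $h$, where $m\ge4$. We must show that $[1,m]\subseteq C$ is good.

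If $s_m\ne h$, use (S1). If $s_m=h$, then by Lemma 4.4 it suffices to show that $A_{[m-2,m]}$ lies in the algebra generated by $A_{[1,m-1]}$ and $A_{[m-1,m]}$. We may first reorder $s_1,\dots,s_{m-2}$. There are two possibilities.

* Some $s_i\ne h$ with $i\le m-2$. Reorder so that $s_{m-2}\ne h$. Then $(s_{m-1},s_{m-2})$ satisfies (S1), and the reflected Lemma 4.2 applies to the last three sites.
* Otherwise the last four entries are $(h,h,a,h)$ with $a\notin\{h,k\}$, and Lemma 4.5 applies to them.

This proves the claim.

Finally, restore the deleted entries $k$ one at a time. Every pair $(a,k)$ is safe, by (S1) if $a\ne k$ and by (S2) if $a=k$. If the core is empty, start from any site. Hence $B=A$. ∎

## 6. Exceptional chains

Let $\mathcal F$ be the quotient of the idempotent-completed Temperley–Lieb category by negligible morphisms. It is a semisimple ribbon category with self-dual simple objects $V_0,\dots,V_k$, and
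$$V_a\otimes V_b\cong\bigoplus V_r,\qquad |a-b|\le r\le\min(a+b,\,2k-a-b),\quad r\equiv a+b\pmod 2;$$
see [An, KL]. In particular, $J=V_k$ is invertible, and $J\otimes V_r\cong V_{k-r}$.

Let $\varsigma$ be exceptional. The map $A\to\bar A=\operatorname{End}_{\mathcal F}(V)$ is surjective. It suffices to show that the image $\bar B$ of $B$ is a proper subalgebra.

If $s_i=k$ or $s_{i+1}=k$, then $V_{s_i}\otimes V_{s_{i+1}}$ is simple in $\mathcal F$, so $U_i$ becomes a scalar. Tensoring with $J$ does not change endomorphism algebras. We may therefore replace $\varsigma$ by its core.

**(E1).** Let $s_j=k$, and put $X=V_{[1,j]}$ and $Y=V_{[j+1,d]}$. Since $U_j$ is a scalar, $\bar B\subseteq\operatorname{End}X\otimes\operatorname{End}Y$. By duality,
$$\dim\bar A=\sum_r[X^*\otimes X:V_r]\,[Y\otimes Y^*:V_r].$$
The term $r=0$ equals $\dim\operatorname{End}X\cdot\dim\operatorname{End}Y$. Each of $X$ and $Y$ has a factor $V_s$ with $1\le s<k$, and for such $s$ the product $V_s\otimes V_s$ contains $V_2$. The square of every other factor contains $V_0$. So the term $r=2$ is positive, and $\bar B\ne\bar A$.

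**(E2).** The spaces $\operatorname{Hom}_{\mathcal F}(V_0,V)$ and $\operatorname{Hom}_{\mathcal F}(V_k,V)$ are modules over $\bar A$. Each of $V_0$ and $V_k$ occurs in $V_r\otimes V_h$ exactly when $r=h$. Since $a$ is even, $V_h$ occurs once in $V_h\otimes V_a$.

Hence both modules are one-dimensional, and on both of them $x_{[1,2]}$ and $x_{[2,3]}$ act by $c_h=0$. They are isomorphic over $\bar B$. They are not isomorphic over $\bar A$, because they belong to different simple summands of $V$. So $\bar B\ne\bar A$.

**(E3).** We use the familiar fact that $V_h$ is fixed by the simple current $J$. Choose an isomorphism $J\otimes V_h\to V_h$. Define an isomorphism $\phi_i:J\otimes V\to V$ by braiding $J$ past the first $i-1$ sites and absorbing it into site $i$. Then
$$\tau_i(f)=\phi_i(1_J\otimes f)\phi_i^{-1}$$
is an automorphism of $\bar A$.

If $i\notin I$, naturality of the braiding gives $\tau_i(x_I)=x_I$. Suppose $i\in I$. Then $\phi_i$ first moves $J$ next to $V_I$ and then applies an isomorphism $J\otimes V_I\to V_I$. Since $c_{k-r}=-c_r$, the loop around $J\otimes V_I$ equals $-1_J\otimes x_I$. Naturality of the loop gives $\tau_i(x_I)=-x_I$.

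Thus $\tau=\tau_1\cdots\tau_d$ multiplies $x_I$ by $(-1)^{|I|}$. By Lemma 2.1 it fixes $\bar B$ pointwise, and it negates $x_{[1,3]}$. As $h\ge2$, the object $V_h^{\otimes3}$ contains $V_2\otimes V_h$, and hence $V_{h-2}$. Since $c_{h-2}\ne0$, we have $x_{[1,3]}\ne0$ in $\bar A$. So $x_{[1,3]}\notin\bar B$.

This completes the proof of Theorem 2. ∎

**Remark.** For $p\ge4$, the interval lengths in Theorem 3 cannot be bounded independently of the chain. For $\varsigma=(1,k,\dots,k,1)$, each $V_I$ with $I\ne[1,d]$ is simple in $\mathcal F$, while $V$ is not. So the algebras $A_I$ of proper subintervals do not generate $A$.

## 7. Proof of Corollary 4

By Theorem 2, it suffices to show that the braiding $\sigma$ generates $\operatorname{End}(V_s\otimes V_s)=\mathbb C[x]$.

The elements $1,x,\dots,x^s$ form a basis at $q$, hence also over the ring of rational functions of $q^{1/2}$ regular at our value. So $\sigma=g(x)$ for a polynomial $g$ with regular coefficients. For indeterminate $q$, the braiding eigenvalues [KL] give
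$$g(c_{2j})=(-1)^sq^{-s(s+2)/2}\lambda_j\qquad(0\le j\le s).$$

At our value of $q$, and for $i<j$, we have $c_{2i}=c_{2j}$ exactly when $i+j=p-1$. So the roots of $\prod_j(x-c_{2j})$ have multiplicity at most two, and by hypothesis $g$ separates distinct roots.

It remains to check that $g'\ne0$ at a double root. If $i<j$ and $i+j=p-1$, write
$$g(c_{2i})-g(c_{2j})=(c_{2i}-c_{2j})\,G,$$
where $G$ is regular and specialises to $g'(c_{2i})$. The left side is a unit times a sum or difference of two distinct powers of $q$, so it vanishes to order at most one. The factor $c_{2i}-c_{2j}$ vanishes, so $G$ does not. Hence $\mathbb C[\sigma]=\mathbb C[x]$.

Finally, $\lambda_i=\lambda_j$ implies $p\mid(j-i)(i+j+1)$. For prime $p$ this forces $i+j=p-1$, and the case $s=h\ge2$ cannot occur. ∎

## 8. Proof of Theorem 1

We use the following standard facts about finite-dimensional type-one $\mathbf U$-modules [An, AT, STWZ]. Write $L(m)$, $\Delta(m)$ and $T(m)$ for the simple, Weyl and indecomposable tilting modules of highest weight $m$. Write $\chi_m$ for the character of $\Delta(m)$.

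* Tilting modules are closed under tensor products, duals and summands, and are determined by their characters. For $m<p$, $T(m)=V_m$.
* Let $m=jp-1+r$ with $j\ge1$ and $0\le r<p$. Then $T(m)$ is projective, with simple head and socle $L(m-2r)$. If $r>0$, its character is $\chi_m+\chi_{m-2r}$, and the composition factors of $\Delta(m)$ are $L(m)$ and $L(m-2r)$.
* The weights of $L(2jp)$ lie in $2p\mathbb Z$.

**Lemma 8.1.** If $p-1\le m\le n$ and $m\equiv n\pmod2$, then $T(m)$ is a summand of $V$.

*Proof.* The case $d=1$ is clear. Let $d=2$. Then $\chi_m$ occurs in the character of $V$. Among the $T(m')$ with $m'\le2p-2$, it occurs only in $T(m)$. This proves the case $d=2$.

In general, write $V=V'\otimes V_s$ and $n'=n-s$, and use induction on $d$. If $n'<p$, then $V_{n'}$ is a summand of $V'$, and the case $d=2$ applies.

Let $n'\ge p$. If $m\ge p-1+s$, then $T(m-s)$ is a summand of $V'$, and $T(m)$ is a summand of $T(m-s)\otimes V_s$ by highest weights. Suppose $m<p-1+s$. Depending on parity, $V'$ has a summand $V_{p-1}$ or $T(p)=V_{p-1}\otimes V_1$. In the first case $V$ has the summand $V_{p-1}\otimes V_s$. In the second it has the projective quotient, hence summand, $V_{p-1}\otimes V_{s-1}$. The cases $d\le2$ finish the proof. ∎

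**Proof of (1).** Consider a $\mathbf U$-module whose indecomposable summands form a set $\mathcal M$, up to isomorphism. Its bicommutant consists of the families of linear maps $(\phi_M:M\to M)_{M\in\mathcal M}$ that commute with all homomorphisms between members of $\mathcal M$.

Since $A=\operatorname{End}_{\mathbf U}V$, an element of $\operatorname{End}_AV$ is such a family for $V$. We extend it to the summands of $V_1^{\otimes n}$. By Lemma 8.1, any missing summand is some $V_m$ with $m\le p-2$. The only other indecomposable tilting module with a nonzero map to or from $V_m$ is $T=T(2p-2-m)$. These maps are the multiples of an inclusion $\iota:V_m\to T$ and a surjection $\pi:T\to V_m$.

If $2p-2-m>n$, put $\phi_{V_m}=0$. Otherwise $T$ is a summand of $V$. Then $\phi_T$ commutes with $\iota\pi$, so it preserves the image of $\iota$. Define $\phi_{V_m}$ by $\iota\phi_{V_m}=\phi_T\iota$. We get $\iota\phi_{V_m}\pi=\iota\pi\phi_T$, so also $\phi_{V_m}\pi=\pi\phi_T$.

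The extended family lies in the bicommutant of $V_1^{\otimes n}$. By [Ma, DPS], it is the action of an element of $\mathbf U$. This proves $\operatorname{End}_AV\subseteq\rho(\mathbf U)$, and the reverse inclusion is clear.

**Proof of (2).** Let $M=V\otimes V^*$, which is the module of a chain of total weight $2n$. Then $A=M^{\mathbf U}$, while $\operatorname{End}_{U_q}V$ is
$$M^0=\{\xi\in M:E\xi=F\xi=0,\ K\xi=\xi\}.$$
The weights of $M$ are even, so $M^0$ is graded by weights in $2p\mathbb Z$.

The divided power $E^{(p)}$ commutes with $E$ and $K$. Its commutator with $F$ is $E^{p-1}$ times a Laurent polynomial in $K$. So $E^{(p)}$ preserves $M^0$, and likewise $F^{(p)}$ does. Hence $M^0$ is a $\mathbf U$-submodule.

If $M^0\ne M^{\mathbf U}$, then $M^0$ has a highest weight $2jp>0$. A vector of this weight generates a quotient of $\Delta(2jp)$. The weight $2jp-2$ does not occur in $M^0$, so this quotient is $L(2jp)$. Conversely, any submodule $L(2jp)$ of $M$ lies in $M^0$, by its weights.

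Thus $M^0\ne M^{\mathbf U}$ exactly when the socle of $M$ contains some $L(2jp)$ with $j\ge1$. Equivalently, $M$ has a summand $T(2jp+2p-2)$ with $j\ge1$. By Lemma 8.1, this happens exactly when $2n\ge4p-2$.

**Proof of (3).** For $n<p$ this is [FP1, Theorem 1.4]. Let $n\ge p$. On $V$ we have $E^p=[p]!\,E^{(p)}=0$, and likewise $F^p=0$. By the PBW basis, $\rho(U_q)$ is spanned by homogeneous operators that shift weights by less than $2p$ in absolute value.

The operator $F^{(p)}$ commutes with $A$ and lowers weights by $2p$. Apply it to the product $\xi_1\otimes\dots\otimes\xi_d$ of highest-weight vectors. The result is a sum, with powers of $q$ as coefficients, of the independent vectors
$$F^{(j_1)}\xi_1\otimes\dots\otimes F^{(j_d)}\xi_d,\qquad 0\le j_i\le s_i,\quad \textstyle\sum_i j_i=p.$$
This sum is nonempty because $n\ge p$. So $\rho(F^{(p)})$ lies in $\operatorname{End}_AV$ but not in $\rho(U_q)$. ∎
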